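\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\uR}{\underline{R}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[Weak solutions of CSCK without uniform ellipticity]{Weak solutions of the constant scalar curvature equation without uniform ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
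We study distributional solutions of the constant scalar curvature equation (CSCK) on a compact K\"ahler manifold. He and Zeng proved that such a solution is smooth if $\epsilon\omega\le\omega_\phi\le\Lambda\omega$. We show that the upper bound alone suffices, and that both bounds can be dropped when the log volume ratio is bounded. The main step is to prove that these solutions minimize the $K$-energy. The first result is optimal: in every dimension $n\geq 2$, a flat torus carries non-smooth weak solutions whose Laplacian lies in any prescribed Orlicz class, in particular in every $L^p$ with $p<\infty$. We also answer the question of He and Zeng on local regularity.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge2$. The search for a metric of constant scalar curvature (CSCK) in the class $[\omega]$ goes back to Calabi \cite{Calabi}. Write $dd^c=\sqrt{-1}\partial\bar\partial$, $\omega_\phi=\omega+dd^c\phi$ and $\Ric=\Ric(\omega)$, and let $\uR$ be the average scalar curvature. The equation $R_\phi=\uR$ is the system
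\begin{equation}\label{csck}
\omega_\phi^n=e^F\omega^n,\qquad \Delta_\phi F=\tr_{\omega_\phi}\Ric-\uR .
\end{equation}
Since $\omega_\phi^{n-1}$ is closed, the second equation can be put in the form
\begin{equation}\label{weak}
n\,dd^c\big(F\,\omega_\phi^{n-1}\big)=n\,\Ric\wedge\omega_\phi^{n-1}-\uR\,\omega_\phi^n .
\end{equation}
This makes sense for a bounded $\omega$-plurisubharmonic ($\omega$-psh) function $\phi$ as soon as $F$ is integrable against $\omega\wedge\omega_\phi^{n-1}$. We then speak of a \emph{weak solution} (Definition \ref{defweak}).

He and Zeng \cite{HZ} introduced this notion for $L^\infty$ K\"ahler metrics. Their main theorem says that a weak solution with
\begin{equation}\label{twosided}
\epsilon\omega\le\omega_\phi\le\Lambda\omega
\end{equation}
is smooth. Their motivation was Chen's conjecture \cite{Chen} that $C^{1,\bar1}$ minimizers of the $K$-energy are smooth. Chen and Cheng \cite{CC1,CC2} have since proved that every minimizer in the finite energy space $\mathcal E^1$ is smooth. Their theorem does not cover weak solutions. The $K$-energy is convex along weak geodesics \cite{BB,BDL}, but a weak solution is stationary only under smooth variations, and geodesics issuing from it are not smooth. More recently Li, Wang and Zheng \cite{LWZ} proved that $F\in C^\alpha$ implies $\phi\in C^{2,\alpha}$, which brings weak solutions with H\"older continuous $F$ back to \eqref{twosided}. We know of no regularity theorem for \eqref{weak} beyond these cases.

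Our main result removes uniform ellipticity.

\begin{thm}\label{main}
Let $\phi$ be a weak solution of CSCK, with log volume ratio $F$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\omega_\phi\le\Lambda\omega$ for some constant $\Lambda$;
\item[(ii)] $F$ is bounded;
\item[(iii)] $F$ is bounded above or bounded below, $\Delta_\omega\phi\in L^p(\omega^n)$ and $F\in L^q(\omega^n)$, where $n<p<\infty$ and $\frac np+\frac1q\le1$.
\end{enumerate}
Then $\phi$ is smooth and $\omega_\phi$ is a K\"ahler metric of constant scalar curvature.
\end{thm}

Each of the three conditions is implied by \eqref{twosided}. In (i) no lower bound is imposed on the metric or on its volume form. In (ii) nothing is assumed about the derivatives of $\phi$, and $F$ is only measurable. If $F$ is bounded below and $\Delta_\omega\phi\in L^p$, then $F\in L^q$ for all $q<\infty$. So by (iii) one may also keep the lower bound in \eqref{twosided} and replace the upper bound by $\Delta_\omega\phi\in L^p$ for some $p>n$.

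Case (ii) gives a removable singularity theorem. In the local results of \cite{Zeng,HZ}, the metric itself is assumed comparable to a smooth one.

\begin{cor}\label{removable}
Let $\Sigma\subset M$ be a proper analytic subset and $\phi$ a bounded $\omega$-psh function. Suppose that on $M\setminus\Sigma$ the form $\omega_\phi$ is a smooth CSCK metric with $C^{-1}\omega^n\le\omega_\phi^n\le C\omega^n$. Then $\omega_\phi$ is a smooth CSCK metric on $M$.
\end{cor}

One would like to say that every weak solution is smooth. This is false, and the bound in (i) cannot be relaxed to any integral condition.

\begin{thm}\label{example}
Let $n\ge2$ and let $\Psi:[0,\infty)\to[0,\infty)$ be continuous and increasing. On the torus $\mathbb C^n/(\mathbb Z+\sqrt{-1}\mathbb Z)^n$, with a flat metric $\omega$, there is a weak solution $\phi$ of CSCK such that
\[
\int\Psi(\tr_\omega\omega_\phi)\,\omega^n<\infty,\qquad \sup F<\infty,\qquad F\in L^1(\omega^n),
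\]
but $\Delta_\omega\phi\notin L^\infty$.
\end{thm}

With $\Psi(t)=e^t$, this also shows that (iii) fails at $q=1$ for every $p<\infty$, and that an upper bound for $F$ is not enough in (ii). We do not determine the exact range of exponents between these endpoints; see Problem \ref{open}.

Theorem \ref{main} is global in nature: neither (i) nor (ii) gives regularity on a ball (Remark \ref{localex}). Under \eqref{twosided}, however, regularity is local. The next result removes the smallness assumption from \cite[Theorem 3.1]{HZ} and answers \cite[Problem 4.8]{HZ}.

\begin{thm}\label{local}
Let $u$ be a function on a ball $B\subset\mathbb C^n$ with $\lambda^{-1}\delta_{ij}\le u_{i\bar j}\le\lambda\delta_{ij}$. If $u$ is a weak solution of $R_u=f$ with $f$ smooth, then $u$ is smooth.
\end{thm}

We now describe the proof of Theorem \ref{main}. The $W^{2,2}$ theory of \cite{HZ} is not available, so we test \eqref{weak} with solutions of Monge--Amp\`ere equations instead of linear ones. By the inequality for mixed Monge--Amp\`ere measures, the error of linearization is a positive measure, and its mass can be computed from cohomology. This gives a maximum principle, and hence a bound for $F$. We then approximate $F$ by solving a Monge--Amp\`ere equation in the nearby class $[\omega+s\Ric]$, and obtain
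\[
\cK(\psi)\ge\cK(\phi)-C\|\psi-\phi\|_{L^\infty}^{r},\qquad r=\frac{2n}{2n-1}>1,
\]
for all $\omega$-psh functions $\psi$ uniformly close to $\phi$. By convexity $\phi$ is a minimizer, and the theorem of Chen and Cheng applies.

Several ingredients have predecessors. Linear estimates through auxiliary Monge--Amp\`ere equations are due to Chen--Cheng \cite{CC1} and Guo--Phong--Sturm \cite{GPS}; Guedj--T\^o \cite{GT} use an exponential equation close to ours. Our subsolutions are of the kind used in stability theorems \cite{Kol2,GLZ}. The barrier $F+A\phi$ appears in \cite{HZ,CC1}, and Boucksom--Jonsson \cite{BJ} treat the Ricci term of the $K$-energy as a derivative in the K\"ahler class. Theorem \ref{example} is proved by convex integration, following the method of M\"uller--\v Sver\'ak \cite{MS}, Faraco \cite{Faraco} and Astala--Faraco--Sz\'ekelyhidi \cite{AFS}. See \cite{DT} for an application of that method to the real Monge--Amp\`ere equation.

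\section{Weak solutions of the scalar curvature equation}\label{sec2}

We scale so that $\int_M\omega^n=1$; then $\uR=n\int_M\Ric\wedge\omega^{n-1}$. Products of currents with bounded potentials are taken in the sense of Bedford--Taylor. For a bounded $\omega$-psh function $\phi$ put
\[
T=\omega_\phi^{n-1},\qquad \mu=\omega_\phi^n .
\]
For a Borel function $h\in L^1(\omega\wedge T)$ let $Lh=n\,dd^c(hT)$. This is the distribution $\psi\mapsto n\int_M h\,dd^c\psi\wedge T$.

\begin{defn}\label{defweak}
A bounded $\omega$-psh function $\phi$, together with a Borel function $F:M\to\mathbb R$, is a \emph{weak solution} of CSCK if $\mu=e^F\omega^n$, $F\in L^1(\omega\wedge T)$, and
\[
LF=n\,\Ric\wedge T-\uR\,\mu .
\]
\end{defn}

Under \eqref{twosided} this is the definition of \cite{HZ}. The measures $\mu$ and $\omega^n$ have the same null sets, and ``a.e.'' refers to them. If $\Delta_\omega\phi\in L^p$ with $p\ge n$, then $T$ and $\mu$ are the pointwise powers of $\omega_\phi$, and $F$ may be changed on a null set.

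We use four known results. Textbook accounts of (A) and (B) are in \cite{GZ}.

\smallskip
\noindent\textbf{(A)} \cite{Yau,Kol1,Kol2}. Let $f\ge0$ lie in $L^p(\omega^n)$, $p>1$, with $\int f\omega^n=1$. Then $\omega_\psi^n=f\omega^n$ has a bounded $\omega$-psh solution, unique up to a constant. It is continuous, and its oscillation is bounded in terms of $\omega$, $p$ and $\|f\|_{L^p}$. It is smooth if $f$ is smooth and positive. Convergence of densities in $L^p$ implies uniform convergence of the normalized solutions.

\smallskip
\noindent\textbf{(B)} \cite{EGZ}. Let $\theta$ be a K\"ahler form and $m$ a nonzero positive measure with $L^p$ density, $p>1$. Then $(\theta+dd^c\psi)^n=e^\psi m$ has a continuous $\theta$-psh solution. A bounded $\theta$-psh function $v$ with $(\theta+dd^cv)^n\ge e^vm$ (a subsolution) satisfies $v\le\psi$. If $(\theta+dd^cv)^n\le e^vm$, then $v\ge\psi$.

\smallskip
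\noindent\textbf{(C)} \cite{Kol2,Dinew}. If $\alpha_1,\dots,\alpha_n$ are closed positive $(1,1)$-currents with locally bounded potentials and $\alpha_i^n\ge f_i\mu$, then
\[
\alpha_1\wedge\dots\wedge\alpha_n\ge(f_1\cdots f_n)^{1/n}\mu .
\]
In particular $(\alpha_1+\alpha_2)^n\ge(f_1^{1/n}+f_2^{1/n})^n\mu$.

\smallskip
\noindent\textbf{(D)} The $K$-energy is given on $\mathcal E^1$ by
\begin{multline*}
\cK(\psi)=\int_M\log\frac{\omega_\psi^n}{\omega^n}\,\omega_\psi^n+\frac{\uR}{n+1}\sum_{j=0}^n\int_M\psi\,\omega_\psi^j\wedge\omega^{n-j}\\
-\sum_{j=0}^{n-1}\int_M\psi\,\Ric\wedge\omega_\psi^j\wedge\omega^{n-1-j},
\end{multline*}
with value $+\infty$ if $\omega_\psi^n$ is not absolutely continuous. It is convex along finite energy geodesics, and its infimum on $\mathcal E^1$ equals its infimum on smooth K\"ahler potentials \cite[Theorems 1.1 and 1.2]{BDL}. Every minimizer in $\mathcal E^1$ is a smooth CSCK potential \cite{CC2}.

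\smallskip
In the rest of this section, and in Sections \ref{sec4} and \ref{sec5}, $\phi$ is a weak solution with
\begin{equation}\label{Lp}
e^F\in L^{p_0}(\omega^n)\quad\text{for some }p_0>1 .
\end{equation}
Then $\phi$ is continuous and $F\in L^k(\mu)$ for every $k<\infty$.

We will approximate in the following way. Suppose that $\psi$ is a bounded $\omega$-psh function and $\omega_\psi^n=f\mu$ with $f$ bounded. By (A) there are smooth K\"ahler potentials $\psi_j\to\psi$, uniformly, with $\omega_{\psi_j}^n=f_j\mu$ and $f_j\to f$ in $L^1(\mu)$. Hence $f_j^{1/n}\to f^{1/n}$ in $L^n(\mu)$. By (C),
\begin{equation}\label{approx}
\omega_{\psi_j}\wedge T=f_j^{1/n}\mu+N_j,\qquad N_j\ge0,\qquad N_j(M)=1-\int_Mf_j^{1/n}\,d\mu .
\end{equation}

The decisive question turns out to be whether $\phi$ itself may be used as a test function.

\begin{defn}
A Borel function $h$ with $|h|\le C(1+|F|)$ is \emph{admissible} if $Lh$ is a signed measure and
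\begin{equation}\label{adm}
n\int_Mh\,(\mu-\omega\wedge T)=\int_M\phi\,Lh .
\end{equation}
\end{defn}

Admissible functions form a vector space.

\begin{lem}\label{bounded}
A bounded Borel function $h$ for which $Lh$ is a measure is admissible. In particular, bounded quasi-psh functions are admissible.
\end{lem}

\begin{proof}
Apply \eqref{approx} with $\psi=\phi$ and $f=1$. It shows that $\omega_{\psi_j}\wedge T\to\mu$ in total variation. So we can pass to the limit in $n\int h\,(\omega_{\psi_j}-\omega)\wedge T=\int\psi_j\,Lh$. For a bounded quasi-psh function $h$ we have $Lh=n\,dd^ch\wedge T$, which is a measure.
\end{proof}

\begin{prop}\label{cases}
In each case of Theorem \ref{main}, \eqref{Lp} holds, $F$ is bounded on one side, and $F$ is admissible.
\end{prop}

\begin{proof}
Case (ii) follows from Lemma \ref{bounded}. In the other cases $e^F\le(\tr_\omega\omega_\phi/n)^n$ a.e., which gives \eqref{Lp}, and also an upper bound for $F$ in case (i). Let $\phi_j$ be obtained from $\phi$ by convolution in charts and a partition of unity. Then $\phi_j\to\phi$ uniformly, and
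\[
n\int_MF\,dd^c\phi_j\wedge T=\int_M\phi_j\,LF .
\]
In case (i) we have $\phi\in C^1$, so the forms $dd^c\phi_j$ are uniformly bounded, and they converge a.e.\ to $dd^c\phi$. Since $FT$ has integrable coefficients, dominated convergence gives \eqref{adm}. In case (iii), $\phi_j\to\phi$ in $W^{2,p}$ and $T\in L^{p/(n-1)}$, so H\"older's inequality gives \eqref{adm}.
\end{proof}

Thus Theorem \ref{main} follows from the next criterion, which is proved in Sections \ref{sec4} and \ref{sec5}. Its hypotheses are clearly also necessary.

\begin{thm}\label{criterion}
Let $\phi$ be a weak solution satisfying \eqref{Lp}. If $F$ is admissible and is bounded above or below, then $\phi$ is a smooth CSCK potential.
\end{thm}

\section{Local regularity}

This section is independent of the following ones. On the ball put
\[
D=\det(u_{i\bar j}),\qquad V=\log D,\qquad a^{i\bar j}=Du^{i\bar j}.
\]
The matrix $a^{i\bar j}$ is divergence free. The weak form of $R_u=f$ is
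\begin{equation}\label{weakloc}
\int_BVa^{i\bar j}\psi_{i\bar j}=-\int_Bf\psi D,\qquad\psi\in C^\infty_0(B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
Since $V$ and $a^{i\bar j}$ are bounded, \eqref{weakloc} holds for all compactly supported $\psi\in W^{2,2}$. Given $g\in C_0^\infty(B)$, let $w\in W^{1,2}_0(B)$ solve $\partial_i(a^{i\bar j}w_{\bar j})=g$. Then $\|w\|_{W^{1,2}}\le C\|g\|_{W^{-1,2}}$. By the interior estimate \cite[Theorem 4.7]{HZ}, $w\in W^{2,2}_{loc}$ and $a^{i\bar j}w_{i\bar j}=g$ a.e. Taking $\psi=\zeta w$, with $\zeta\in C_0^\infty(B)$, we get
\[
\int_B\zeta Vg=-\int_Bf\zeta wD-\int_BVa^{i\bar j}\big(\zeta_iw_{\bar j}+\zeta_{\bar j}w_i+\zeta_{i\bar j}w\big).
\]
The right side is bounded by $C\|g\|_{W^{-1,2}}$. Hence $\zeta V\in W^{1,2}_0(B)$, and $V$ is a $W^{1,2}_{loc}$ solution of $\partial_i(a^{i\bar j}V_{\bar j})=-fD$.

We conclude as in \cite[Proposition 2.4]{HZ}. The De Giorgi--Nash theorem gives $V\in C^\alpha_{loc}$, Wang's theorem \cite{Wang} gives $u\in C^{2,\alpha'}_{loc}$ for some $\alpha'>0$, and Schauder theory gives smoothness.
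\end{proof}

\begin{rmk}\label{localex}
On $\mathbb C^2$ let $u=|z_1|^{2\beta}(1+|z_2|^2)$. Away from $\{z_1=0\}$ the metric $dd^cu$ is flat, being the local pullback of the Euclidean metric by $(z_1^\beta,z_1^\beta z_2)$, and $D=\beta^2|z_1|^{4\beta-2}$.

For $\beta=1/2$, which is B\l ocki's example \cite{Blocki}, $V$ is constant. So \eqref{weakloc} holds with $f=0$.

For $\beta=3/2$ we have $u\in C^2$ and $a^{i\bar j}=O(|z_1|)$. Cutting off near $\{z_1=0\}$ shows that \eqref{weakloc} again holds with $f=0$.

Neither function is smooth. So cases (i) and (ii) of Theorem \ref{main} have no local version.
\end{rmk}

\section{A maximum principle and the volume ratio}\label{sec4}

Put $r=2n/(2n-1)$. The following proposition takes the place of the uniqueness theorem for the linear equation in \cite{HZ}.

\begin{prop}\label{maxp}
Let $h$ be admissible and bounded above or below, and let $\nu=Lh-h\mu$.
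\begin{enumerate}
\item[(a)] Let $a\in\mathbb R$. If $\nu\le a\mu$, then $h\ge-a$ a.e. If $\nu\ge-a\mu$, then $h\le a$ a.e.
\item[(b)] If $F\in L^\infty(\omega^n)$, then $\|h\|_{L^r(\mu)}\le C|\nu|(M)$, where $C$ is independent of $h$.
\end{enumerate}
\end{prop}

\begin{proof}
The statement is unchanged under $h\mapsto-h$, so we may assume $h\le c$ for a constant $c\geq0$. Fix a bounded Borel function $g$. For small $\tau>0$ let $\psi=\phi+w$ be the solution, given by (B), of
\begin{equation}\label{aux}
\omega_\psi^n=f\mu,\qquad f=e^{w+\tau g}.
\end{equation}
Comparison with $\phi+\text{const}$ gives $-\tau\sup g\le w\le-\tau\inf g$. In this proof the terms $O(\tau^2)$ may depend on $g$ and $h$. From $\int f\,d\mu=1$ we get
\begin{equation}\label{mean}
\int_M(w+\tau g)\,d\mu=O(\tau^2),\qquad 1-\int_Mf^{1/n}\,d\mu=O(\tau^2).
\end{equation}
Take $\psi_j$ as in \eqref{approx}. By \eqref{adm},
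\[
\int_M(\psi_j-\phi)\,Lh=n\int_Mh\,(\omega_{\psi_j}\wedge T-\mu)\le n\int_Mh\,(f_j^{1/n}-1)\,d\mu+nc\,N_j(M).
\]
Since $h\in L^{n/(n-1)}(\mu)$, we may let $j\to\infty$. Using \eqref{mean} and $n(f^{1/n}-1)=w+\tau g+O(\tau^2)$, we obtain
\begin{equation}\label{dual}
\int_Mw\,d\nu\le\tau\int_Mhg\,d\mu+O(\tau^2).
\end{equation}

(a) Suppose $\nu\le a\mu$, and take $g\ge0$. Then $w\le0$, so
\[
\int_M w\,d\nu\ge a\int_M w\,d\mu=-a\tau\int_M g\,d\mu+O(\tau^2).
\]
Dividing \eqref{dual} by $\tau$ and letting $\tau\to0$ gives $\int(h+a)g\,d\mu\ge0$ for all $g\ge0$. Hence $h\ge-a$ a.e. If $\nu\ge-a\mu$, take $g\le0$. Then $w\ge0$, and the same computation gives $\int(h-a)g\,d\mu\ge0$. Hence $h\le a$ a.e.

(b) Suppose $\|g\|_{L^{2n}(\mu)}=1$. We claim that $|w|\le C\tau$ for small $\tau$, with $C$ independent of $g$. Solve
\[
\omega_\chi^n=\kappa^n(1+|g|)^n\mu,\qquad\sup_M(\chi-\phi)=0,
\]
where the normalizing constant satisfies $\frac12\le\kappa\le1$. The density is bounded in $L^2(\omega^n)$ independently of $g$, so $\chi-\phi\ge-C$ by (A).

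Put $v=\phi+2\tau(\chi-\phi)-2n\tau$. By (C), for small $\tau$,
\[
\omega_v^n\ge(1-\tau+\tau|g|)^n\mu\ge e^{-2n\tau+\tau g}\mu\ge e^{v-\phi+\tau g}\mu .
\]
So $v$ is a subsolution of \eqref{aux}, and $w\ge v-\phi\ge-C\tau$.

Next put $v'=\psi+2\tau(\chi-\psi)-2n\tau$. Then $v'-\phi\le w-2n\tau+O(\tau^2)$, while (C) gives
\[
\omega_{v'}^n\ge\big((1-2\tau)f^{1/n}+\tau(1+|g|)\big)^n\mu\ge e^{w-n\tau+O(\tau^2)}\mu .
\]
Thus $\omega_{v'}^n\ge e^{v'-\phi}\mu$ for small $\tau$, and $v'\le\phi$ by (B). This gives $w\le C\tau$ and proves the claim.

Now \eqref{dual} yields $\int hg\,d\mu\ge-C|\nu|(M)$ for all bounded $g$ with $\|g\|_{L^{2n}(\mu)}=1$. Part (b) follows by duality.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{criterion}, and we fix $A>0$ with $-A\omega\le\Ric\le A\omega$.

\begin{prop}\label{Fbound}
We have $F\in L^\infty(\omega^n)$.
\end{prop}

\begin{proof}
Suppose first that $F$ is bounded above. The function $h=F+(A+1)\phi$ is admissible and bounded above. By (C), $\omega\wedge T\ge e^{-F/n}\mu$. Hence
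\begin{align*}
Lh&=n\,\Ric\wedge T-\uR\mu+n(A+1)(\mu-\omega\wedge T)\\
&\le(C-ne^{-F/n})\mu\le(C+F)\mu .
\end{align*}
So $Lh-h\mu\le C\mu$, and $F\ge-C$ a.e.\ by Proposition \ref{maxp}(a).

Suppose now that $F$ is bounded below. By \eqref{Lp} and (A), there are $\kappa>0$ and a bounded $\omega$-psh function $\chi$ with $\omega_\chi^n=\kappa^n(1+|F|)^n\mu$. The function $h=F-A\phi+\kappa^{-1}(\chi-\phi)$ is admissible and bounded below. By (C),
\[
Lh\ge-C\mu+n\kappa^{-1}\omega_\chi\wedge T\ge(n|F|-C)\mu .
\]
So $Lh-h\mu\ge-C\mu$, and $F\le C$ a.e.
\end{proof}

\section{The $K$-energy and CSCK on compact K\"ahler manifolds}\label{sec5}

In this section the constants depend on $\omega$ and $\phi$, but not on $s$ or $\psi$. For a signed measure, $O(\varepsilon)$ means that its total variation is at most $C\varepsilon$.

\begin{lem}\label{G}
For small $s>0$ there is a difference $G$ of bounded quasi-psh functions, with $|G|\le C$, such that the current $\Omega=\omega_\phi+s(\Ric-dd^cG)$ is positive and
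\[
\Omega^n=e^{s(h+\uR)}\mu,\qquad\text{where } h=F-G .
\]
\end{lem}

\begin{proof}
For small $s$ the form $\omega+s\Ric$ is K\"ahler. Use (B) to solve
\[
(\omega+s\Ric+dd^c\rho)^n=e^{\rho-\phi+s(F+\uR)}\mu,
\]
and put $G=(\phi-\rho)/s$. Only the bound on $G$ needs proof.

We have $\omega+s\Ric+(1-As)dd^c\phi\ge(1-As)\omega_\phi$, and $F$ is essentially bounded. So $(1-As)\phi-Cs$ is a subsolution for large $C$, and $\rho\ge\phi-Cs$.

Next let $v=(1+As)^{-1}\rho-C's$. Then $\omega_v\ge(1+As)^{-1}\Omega$. Since $\rho$ is uniformly bounded below, $\omega_v^n\ge e^{v-\phi}\mu$ for large $C'$. Hence $v\le\phi$, which gives $\rho\le\phi+Cs$.
\end{proof}

The next lemma says that relative entropy controls all the mixed measures.

\begin{lem}\label{mixed}
Let $\psi$ be a bounded $\omega$-psh function with $\omega_\psi^n=f\mu$ and $H=\int f\log f\,d\mu<\infty$. Then
\begin{align}
\omega_\psi^j\wedge\omega_\phi^{n-j}&=\mu+O(H+\sqrt H),&&0\le j\le n,\label{mix1}\\
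(\Omega-\omega_\phi)\wedge\omega_\psi^j\wedge\omega_\phi^{n-1-j}&=\frac sn(h+\uR)\mu+O(H+s^2),&&0\le j\le n-1.\label{mix2}
\end{align}
\end{lem}

\begin{proof}
Let $\theta=j/n$. Jensen's inequality for the probability measure $f\mu$, and Pinsker's inequality, give
\[
\int_Mf^\theta\,d\mu\ge e^{-(1-\theta)H}\ge1-H,\qquad\int_M|f^\theta-1|\,d\mu\le\int_M|f-1|\,d\mu\le\sqrt{2H}.
\]
By (C), the measure $\omega_\psi^j\wedge\omega_\phi^{n-j}$ dominates $f^\theta\mu$, and its mass is $1$. Hence
\begin{equation}\label{mix3}
\omega_\psi^j\wedge\omega_\phi^{n-j}=f^\theta\mu+O(H),
\end{equation}
and \eqref{mix1} follows.

Put $\gamma=e^{s(h+\uR)/n}$, so that $\gamma=1+\frac sn(h+\uR)+O(s^2)$ in $L^\infty(\mu)$. Since
\[
\int_M\gamma^nd\mu=\int_M(\omega+s\Ric)^n=1+s\uR+O(s^2),
\]
we have $\int\gamma\,d\mu=1+s\uR/n+O(s^2)$. Moreover
\begin{equation}\label{mix4}
\gamma f^\theta\mu=f^\theta\mu+(\gamma-1)\mu+O(s\sqrt H).
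\end{equation}
So $\gamma f^\theta\mu$ has mass at least $1+s\uR/n-C(H+s^2)$. By (C), the measure $\Omega\wedge\omega_\psi^j\wedge\omega_\phi^{n-1-j}$ dominates $\gamma f^\theta\mu$, and its mass is exactly $1+s\uR/n$. It therefore equals $\gamma f^\theta\mu+O(H+s^2)$. Subtracting \eqref{mix3} and using \eqref{mix4} gives \eqref{mix2}.
\end{proof}

\begin{lem}\label{close}
We have $\int_M|h|\,d\mu\le Cs$ and $\int_Mh^2\,d\mu\le Cs^r$.
\end{lem}

\begin{proof}
The function $h=F-G$ is admissible and bounded on one side. By the weak equation, and by \eqref{mix2} with $\psi=\phi$,
\[
Lh=\frac ns(\Omega-\omega_\phi)\wedge T-\uR\mu=h\mu+O(s).
\]
Proposition \ref{maxp}(b) gives $\|h\|_{L^r(\mu)}\le Cs$. Both claims follow, since $|h|\le C$ a.e.\ and $1<r<2$.
\end{proof}

\begin{prop}\label{energy}
There are $C,t_0>0$ such that every $\omega$-psh function $\psi$ with $t=\|\psi-\phi\|_{L^\infty}\le t_0$ satisfies
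\[
\cK(\psi)\ge\cK(\phi)-Ct^r .
\]
\end{prop}

\begin{proof}
We may assume $t>0$ and $\cK(\psi)<\infty$. Then $\omega_\psi^n=f\mu$ with $H=\int f\log f\,d\mu<\infty$. Put $u=\psi-\phi$ and $\Theta=\sum_{j=0}^{n-1}\omega_\psi^j\wedge\omega_\phi^{n-1-j}$. The cocycle formulas for the two energy terms in (D) give
\[
\cK(\psi)-\cK(\phi)=H+\int_MF(f-1)\,d\mu+\frac{\uR}{n+1}\sum_{j=0}^n\int_Mu\,\omega_\psi^j\wedge\omega_\phi^{n-j}-\int_Mu\,\Ric\wedge\Theta .
\]
Write $F=h+G$. Since $(f-1)\mu=dd^cu\wedge\Theta$, integration by parts gives
\[
\int_MG(f-1)\,d\mu-\int_Mu\,\Ric\wedge\Theta=-\frac1s\int_Mu\,(\Omega-\omega_\phi)\wedge\Theta .
\]
Now apply Lemma \ref{mixed}. The two terms $\uR\int u\,d\mu$ cancel, and we obtain
\begin{equation}\label{almost}
\cK(\psi)-\cK(\phi)\ge H+\int_Mh(f-1)\,d\mu-\int_Muh\,d\mu-C_1t\Big(H+\sqrt H+\frac Hs+s\Big).
\end{equation}
By Lemma \ref{close}, $|\int uh\,d\mu|\le Cts$. By Jensen's inequality and the uniform bound on $h$,
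\[
-4\int_Mhf\,d\mu\le H+\log\int_Me^{-4h}\,d\mu\le H-4\int_Mh\,d\mu+C\int_Mh^2\,d\mu .
\]
Hence $\int h(f-1)\,d\mu\ge-H/4-Cs^r$.

Choose $s=8C_1t$. For small $t$, the last term of \eqref{almost} is at least $-H/2-Ct^2$. Therefore $\cK(\psi)-\cK(\phi)\ge H/4-Ct^r$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{criterion} and \ref{main}]
Let $\psi$ be a smooth K\"ahler potential, and let $\phi_t$, $0\le t\le1$, be the finite energy geodesic from $\phi$ to $\psi$. It is convex in $t$ and lies above the subgeodesic $\phi-t\|\psi-\phi\|_{L^\infty}$. So $\|\phi_t-\phi\|_{L^\infty}\le t\|\psi-\phi\|_{L^\infty}$. By (D) and Proposition \ref{energy}, for small $t$,
\[
\cK(\psi)-\cK(\phi)\ge\frac{\cK(\phi_t)-\cK(\phi)}t\ge-C\|\psi-\phi\|^r_{L^\infty}\,t^{r-1}.
\]
Letting $t\to0$ gives $\cK(\psi)\ge\cK(\phi)$. By (D), $\phi$ minimizes $\cK$ on $\mathcal E^1$ and is a smooth CSCK potential. Theorem \ref{main} follows by Proposition \ref{cases}.
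\end{proof}

\begin{proof}[Proof of Corollary \ref{removable}]
Let $c$ be the scalar curvature, and extend $F$ by zero on $\Sigma$. The measures $\mu$ and $\omega\wedge T$ do not charge $\Sigma$. Choose an $\omega$-psh function $\chi\le0$ which is smooth off $\Sigma$ and equals $-\infty$ exactly on $\Sigma$ \cite[Lemma 2.1]{DP}. For $\chi_j=\max(\chi,-2j)$ we have
\[
\int_M\sqrt{-1}\partial\chi_j\wedge\bar\partial\chi_j\wedge T\le\int_M(-\chi_j)\,\omega_{\chi_j}\wedge T\le2j .
\]
Let $\zeta_j=\vartheta(\chi/j)$, where $\vartheta$ is smooth, vanishes near $(-\infty,-2]$, and equals $1$ on $[-1,0]$. Then the measures $dd^c\zeta_j\wedge T$ and $\sqrt{-1}\partial\zeta_j\wedge\bar\partial\zeta_j\wedge T$ are $O(1/j)$.

Test the equation on $M\setminus\Sigma$ with $\zeta_j\psi$, where $\psi\in C^\infty(M)$. Since $F$ is bounded, the terms containing derivatives of $\zeta_j$ tend to zero; for the cross term use Cauchy--Schwarz. Thus $LF=n\,\Ric\wedge T-c\mu$ on $M$. Taking $\psi=1$ gives $c=\uR$, and Theorem \ref{main}(ii) applies.
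\end{proof}

\section{Singular weak solutions on a flat torus}

In this section we prove Theorem \ref{example}. Let $\T^2=\mathbb R^2/\mathbb Z^2$, and replace $\Psi(t)$ by $e^t+\Psi(2t+n)$. For a positive definite symmetric $2\times2$ matrix $A$ put
\[
W(A)=\Psi(\tr A)+|\log\det A| .
\]

\begin{prop}\label{inclusion}
There are $u,v\in W^{2,1}(\T^2)$ such that $A=\frac12I+D^2u$ and $S=-I+D^2v$ satisfy
\[
A>0,\quad\det A<1,\quad S=(\log\det A)A\quad\text{a.e.},\qquad\int_{\T^2}W(A)<\infty .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{example}, given Proposition \ref{inclusion}]
Let $\omega$ have matrix $\operatorname{diag}(\frac12,\frac12,1,\dots,1)$, and let $\phi=4u(\operatorname{Re}z_1,\operatorname{Re}z_2)$. Then $\omega_\phi$ has matrix $\operatorname{diag}(A,I_{n-2})$ and $F=\log(4\det A)$. The bound on $\int W(A)$ gives $\phi\in W^{2,p}$ for all $p<\infty$, as well as the two integral conditions in the theorem. Also $F<\log 4$, and $FT\in L^1$ because $S,F\in L^1$.

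Integrating a test function over the other real variables reduces \eqref{weak} to
\[
\int_{\T^2}F\,\cof A:D^2\psi=0,\qquad\psi\in C^\infty(\T^2).
\]
In dimension two the cofactor map is linear, so $F\cof A=\cof S+(\log4)\cof A$. Both terms are divergence free. Hence $\phi$ is a weak solution.

If $\Delta_\omega\phi$ were bounded, $\omega_\phi$ would be a smooth CSCK metric by Theorem \ref{main}. Then $F$ would be harmonic, hence zero, and $\omega_\phi=\omega$. This gives $S=-(\log2)I$, whereas $S$ has mean $-I$.
\end{proof}

It remains to prove Proposition \ref{inclusion}. A \emph{state} is a pair $Z=(A,S)$ of symmetric $2\times2$ matrices in the open set
\[
\cU=\{A>0,\ \det A<1,\ S<0\}.
\]
Put $N(Z)=(\log\det A)A-S$ and $\cT=\{Z\in\cU:N(Z)=0\}$. We also write $W(Z)=W(A)$.

A \emph{splitting in the direction} $\xi\in\mathbb R^2$ replaces $\delta_Z$ by $\lambda\delta_{Z'}+(1-\lambda)\delta_{Z''}$, where $Z',Z''\in\cU$, $0<\lambda<1$, and
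\[
Z=\lambda Z'+(1-\lambda)Z'',\qquad Z'-Z''=(t\,\xi\otimes\xi,\ t'\,\xi\otimes\xi)
\]
for some $t,t'\in\mathbb R$. The segment $[Z',Z'']$ lies in $\cU$, since $\det A$ is affine along it. A \emph{laminate} with barycenter $Z$ is a measure obtained from $\delta_Z$ by finitely many splittings of atoms. The first lemma is the standard building block of convex integration.

\begin{lem}\label{realize}
Let $\sum\lambda_i\delta_{Z_i}$ be a laminate with barycenter $Z$. There is a compact set $\cC\subset\cU$ with the following property. For each bounded open set $Q\subset\mathbb R^2$ and each $\varepsilon>0$, there are $u,v\in C_0^\infty(Q)$ such that $Z+(D^2u,D^2v)$ takes values in $\cC$, and equals $Z_i$ on disjoint open sets $Q_i\subset Q$ with $|Q_i|\ge(1-\varepsilon)\lambda_i|Q|$.
\end{lem}

\begin{proof}
By induction it suffices to treat one splitting. Let $P$ be smooth and $1$-periodic, with $-\lambda\le P''\le1-\lambda$. Arrange that $P''=1-\lambda$ and $P''=-\lambda$ on intervals of lengths close to $\lambda$ and $1-\lambda$ respectively. Let $\zeta\in C_0^\infty(Q)$ satisfy $0\le\zeta\le1$, with $\zeta=1$ on an open set of nearly full measure. Put $\chi=j^{-2}\zeta(x)P(j\,x\cdot\xi)$. Then $D^2\chi=\zeta P''\,\xi\otimes\xi+O(1/j)$. For large $j$, the pair $(u,v)=(t\chi,t'\chi)$ has the required properties, with $\cC$ a compact neighborhood of the segment.
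\end{proof}

Any two symmetric matrices, one of them positive definite, can be diagonalized simultaneously. So each state can be written as
\begin{equation}\label{frame}
A=a\,e\otimes e+b\,e'\otimes e',\qquad S=ka\,e\otimes e+lb\,e'\otimes e',\qquad|\det(e,e')|=1,
\end{equation}
with $a,b>0$, $\det A=ab<1$ and $k,l<0$. A splitting in the direction $e$ fixes $(b,l)$ and preserves the mean of $(a,ka)$. The same holds for $e'$ with the roles exchanged. Note that $N\ge0$ if and only if $k,l\le\log(ab)$.

\begin{lem}\label{reduce}
For each compact set $\cC\subset\cU$ there is a compact set $\cC'\subset\cU$ such that every $Z\in\cC$ is the barycenter of a laminate supported in $\cC'\cap\{N\ge0\}$.
\end{lem}

\begin{proof}
Normalize \eqref{frame} by $a=b$, so that all the parameters range over a compact set. Choose $\delta>0$ with $k,l,\log(ab)\le-2\delta$ on $\cC$, and denote the state by $(a,k;b,l)$. For small $\eta>0$, split it in the direction $e$ into
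\[
(e^{-\delta}/b,\ k';\ b,\ l)\quad\text{and}\quad(\eta a,\ 3\log\eta;\ b,\ l).
\]
Then split the second state in the direction $e'$ into
\[
(\eta a,\ 3\log\eta;\ e^{-\delta}/(\eta a),\ l')\quad\text{and}\quad(\eta a,\ 3\log\eta;\ \eta b,\ 3\log\eta).
\]
Here $e^{-\delta}$ denotes the exponential. The barycenter condition determines the weights and the numbers $k'$ and $l'$. Since $\eta\log\eta\to0$, we have $k'\to k$ and $l'\to l$ as $\eta\to0$, uniformly on $\cC$.

Fix $\eta$ so small that $k',l',3\log\eta\le-\delta$ and $\eta\le ab$ on $\cC$. Then all three atoms have $N\ge0$, and they range over a compact subset of $\cU$.
\end{proof}

Exhausting $\cU$ by compact sets, we choose such a laminate $\nu_Z$ for each $Z\in\cU$ in a locally uniform way. There is then a continuous function $\Phi$ on $\cU$ with
\begin{equation}\label{Phi}
\Phi(Z)\ge1+\tr A+|\tr S|+\int(W+2\tr N)\,d\nu_Z .
\end{equation}
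Define the \emph{cost} of a state by
\[
c(A,S)=\inf\big\{\Phi(A,S')+2\tr(S'-S):\ S\le S'<0\big\}.
\]
It is upper semicontinuous, and $1+\tr A+|\tr S|\le c\le\Phi$.

The next lemma is the heart of the construction. Most of the defect $N$ is absorbed by states in $\cT$ which have small weight, bounded $A$, and a very small determinant.

\begin{lem}\label{absorb}
Let $Z\in\cU$ satisfy $N(Z)\ge0$, and let $\varepsilon>0$. Then $Z$ is the barycenter of a laminate $\nu_1+\nu_2$, with $\nu_1$ supported in $\cT$, such that
\[
\int W\,d\nu_1\le W(Z)+\tr N(Z)+\varepsilon,\qquad\int c\,d\nu_2\le\tfrac14\tr N(Z)+\varepsilon .
\]
\end{lem}

\begin{proof}
We first remove a defect of rank one. Let $Z_0=(A,S)$ be as in \eqref{frame}, with $|e|=1$, and let $m>0$. We claim that for small $\pi>0$, the state $(A,S-m\,e\otimes e)$ is the barycenter of a laminate $(1-\pi)\delta_{Z_0}+\nu_1+\nu_2$, with $\nu_1$ supported in $\cT$ and
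\begin{equation}\label{claim}
\int W\,d\nu_1\le m+O(\pi),\qquad\int c\,d\nu_2\le\tfrac14m+O(\pi).
\end{equation}

Keep $k,l,e,e'$ fixed. For $x,y>0$ with $xy<1$, and for $w\ge0$, let $[x,y;w]$ be the state
\[
\big(x\,e\otimes e+y\,e'\otimes e',\ \ (kx-w)\,e\otimes e+ly\,e'\otimes e'\big).
\]
We call $w$ its \emph{load}. We use two kinds of splitting.
\begin{enumerate}
\item[(I)] If $x=\lambda x'+(1-\lambda)x''$, split $[x,y;w]$ into $[x',y;w/\lambda]$ and $[x'',y;0]$.
\item[(II)] If $y=\lambda y'+(1-\lambda)y''$, split $[x,y;w]$ into $[x,y';w]$ and $[x,y'';w]$.
\end{enumerate}
Both preserve the total load, which is the sum of weight times load over all atoms.

Put $\delta=1/32$, $a_1=\delta\min(a,1)$ and $b_1=\delta\min(b,1)$. Starting from $[a,b;m]$, make the following four splittings, each on the first atom produced by the previous one.
\begin{enumerate}
\item Type (I), with $x'=x''=a$ and $\lambda=\pi$. The second atom is $Z_0$.
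\item Type (I), with $x'=a_1$ and $x''=(a+1/b)/2$.
\item Type (II), with $y'=b_1$ and $y''=b/\delta$. This is allowed since $a_1b/\delta\le ab<1$. The second atom takes the fraction $(b-b_1)/(b/\delta-b_1)\le\delta$ of the total load.
\item Type (I), with $x'=1$ and $x''=a_1/2$.
\end{enumerate}
We arrive at an atom $[1,b_1;w]$ of weight $\gamma\le\pi$, with $(1-\delta)m\le\gamma w\le m$. In particular $\sigma=w-k\to\infty$ as $\pi\to0$. Let
\[
A_Y=e\otimes e+\exp(-\sigma)\,e'\otimes e',\qquad Y=(A_Y,-\sigma A_Y)\in\cT .
\]
Split $[1,b_1;w]$ in the direction $e'$ into $Y$ and
\[
Y'=\big(e\otimes e+\tfrac12e'\otimes e',\ -\sigma\,e\otimes e+\beta\,e'\otimes e'\big).
\]
The relative weight $q$ of $Y'$ and the number $\beta$ are determined by
\[
b_1=(1-q)\exp(-\sigma)+q/2,\qquad lb_1=-(1-q)\sigma\exp(-\sigma)+q\beta .
\]
Thus $q\le2b_1\le2\delta$. As $\pi\to0$ we have $q\to2b_1$ and $\beta\to l/2$, so $Y'\in\cU$ for small $\pi$.

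Let $\nu_1$ be the atom at $Y$. Then $\int W\,d\nu_1\le\gamma(\Psi(2)+w-k)\le m+O(\pi)$.

Let $\nu_2$ consist of the atoms other than $Z_0$ and $Y$. Each has the form $(A',S'-w'e\otimes e)$, where $w'\geq0$ and $(A',S')$ lies in a compact subset of $\cU$ independent of $\pi$. Their total weight is at most $\pi$, and their total load is at most $3\delta m$. By the definition of $c$, we get $\int c\,d\nu_2\le O(\pi)+6\delta m$. This proves \eqref{claim}.

Now let $Z=(A,S)$ be as in the statement. Choose unit vectors $e_1,e_2$ which diagonalize $A$ and $S$. Then
\[
N(Z)=m_1\,e_1\otimes e_1+m_2\,e_2\otimes e_2,\qquad m_i\ge0,\qquad m_1+m_2=\tr N(Z).
\]
Apply the claim with $e=e_1$ to remove $m_1$. Then apply it to the resulting atom $Z_0$, with $e=e_2$, to remove $m_2$. A step with $m_i=0$ is skipped. The remaining atom is $(A,(\log\det A)A)\in\cT$, and we add it to $\nu_1$.
\end{proof}

\begin{lem}\label{step}
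Every $Z\in\cU$ is the barycenter of a laminate $\nu_1+\nu_2$, with $\nu_1$ supported in $\cT$, such that
\[
\int W\,d\nu_1\le2c(Z),\qquad\int c\,d\nu_2\le\tfrac14c(Z).
\]
\end{lem}

\begin{proof}
Let $Z=(A,S)$. Choose $S'$ with $S\le S'<0$ and $\Phi(A,S')+2\tr(S'-S)\le\frac32c(Z)$. Translate $\nu_{(A,S')}$, together with its splittings, by $(0,S-S')$. Since $S-S'\le0$, the result is a laminate $\nu$ with barycenter $Z$, supported in $\{N\ge0\}$. By \eqref{Phi}, $\int(W+2\tr N)\,d\nu\le\frac32c(Z)$. Now apply Lemma \ref{absorb}, with $\varepsilon=1/16$, to each atom of $\nu$, and recall that $c\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inclusion}]
Let $Z_0=(\frac12I,-I)$ and $c_0=c(Z_0)$. We construct $u_j,v_j\in C^\infty(\T^2)$ and compact sets $\emptyset=E_0\subset E_1\subset\cdots$, starting from $u_0=v_0=0$. The map
\[
Z_j=(A_j,S_j)=Z_0+(D^2u_j,D^2v_j)
\]
will take values in $\cU$, will take values in $\cT$ on $E_j$, and will agree with $Z_{j+1}$ on $E_j$. Moreover we will have
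\begin{equation}\label{iter}
\int_{\T^2\setminus E_j}c(Z_j)\le2^{-j}c_0,\qquad\int_{E_{j+1}\setminus E_j}W(Z_{j+1})\le3\cdot2^{-j}c_0 .
\end{equation}

Suppose that $u_j$, $v_j$ and $E_j$ are given. Let $\cC\subset\cU$ be a compact neighborhood of the range of $Z_j$, and fix $\eta>0$. Take finitely many disjoint open squares $Q\subset\T^2\setminus E_j$, of diameter at most $d$, which cover all of $\T^2\setminus E_j$ but a set of measure at most $\eta$. In each square choose a point $x_Q$ with $|Q|\,c(Z_j(x_Q))\le\int_Qc(Z_j)$.

Using a cut-off supported in $Q$, replace $u_j$ and $v_j$ by their second order Taylor polynomials at $x_Q$ on the concentric square $Q'$ of area $(1-\eta)|Q|$. This changes $Z_j$ by at most $C(\eta,j)\,d$, so its values remain in $\cC$ if $d$ is small. On $Q'$ the state is now the constant $Z_j(x_Q)$. Apply Lemma \ref{realize} on $Q'$ to the laminate given by Lemma \ref{step}. This defines $u_{j+1}$ and $v_{j+1}$.

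To obtain $E_{j+1}$, add to $E_j$ compact subsets which nearly fill those sets $Q_i$ that correspond to atoms of $\nu_1$. Then
\begin{align*}
\int_{\T^2\setminus E_{j+1}}c(Z_{j+1})&\le\frac14\int_{\T^2\setminus E_j}c(Z_j)+2\eta\max_{\cC}\Phi+o(1),\\
\int_{E_{j+1}\setminus E_j}W(Z_{j+1})&\le2\int_{\T^2\setminus E_j}c(Z_j)+o(1).
\end{align*}
Once the squares are fixed, the terms $o(1)$ can be made arbitrarily small, because the compact set in Lemma \ref{realize} does not depend on $\varepsilon$. Choosing $\eta$ small first, we obtain \eqref{iter} at the next stage.

Since $c\ge1$, the sets $E_j$ exhaust $\T^2$ up to a null set. Define $Z=(A,S)$ to be $Z_j$ on $E_j$. Then $Z\in\cT$ a.e., and $\int W(A)\le6c_0$.

Since $A_j>0$ and $S_j<0$ have fixed means, they are bounded in $L^1$. So $Z\in L^1$ by Fatou's lemma. By \eqref{iter} and the lower bound on $c$, we have $\int_{\T^2\setminus E_j}|Z_j|\to0$. Hence $Z_j\to Z$ in $L^1$. After subtracting their means, $u_j$ and $v_j$ converge in $W^{2,1}$ to the required functions.
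\end{proof}

By Theorem \ref{criterion}, the log volume ratio of these solutions is not admissible: the equation holds for all smooth test functions, but fails for $\phi$. We close with the cases that our results leave undecided.

\begin{prob}\label{open}
Is a weak solution with $\omega_\phi\ge\epsilon\omega$ smooth, without any upper bound on $\omega_\phi$? Can the one-sided bound on $F$ be removed from Theorem \ref{main}(iii), and is the condition $\frac np+\frac1q\le1$ sharp for $1<q<\infty$?
\end{prob}

\end{document}
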